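\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[The homogeneous $k$-Hessian equation]{The exterior Dirichlet problem for the homogeneous $k$-Hessian equation: general domains and analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1\le k\le n-1$ we consider $S_k(D^2u)=0$ outside a bounded open set $\Omega\subset\R^n$, with constant boundary values. Solutions of class $C^{1,1}$ were known when $\Omega$ is smooth, strictly $(k-1)$-convex and starshaped. We prove that for every Lipschitz $\Omega$ the solution is locally $C^{1,1}$ outside the $k$-convex hull of $\Omega$. If $\Omega$ is smooth and strictly $(k-1)$-convex, the solution is $C^{1,1}$ up to the boundary with nonzero normal derivative exactly when $\ov\Omega$ equals this hull. If $\Omega$ is any bounded convex domain, the solution is real analytic and its level sets have positive curvature. For every $2\le k\le n-1$, examples show that the hull condition is not automatic, and that it does not imply smoothness.
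\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
For a symmetric $n\times n$ matrix $A$ with eigenvalues $\lambda_1\ge\dots\ge\lambda_n$, put
\[
S_k(A)=S_k(\lambda)=\sum_{i_1<\dots<i_k}\lambda_{i_1}\cdots\lambda_{i_k}.
\]
Throughout the paper $1\le k\le n-1$. The equation $S_k(D^2u)=0$ has the radial solutions $\Psi_\rho(|x|)$, $\rho>0$, where
\[
\Psi_\rho(r)=
\begin{cases}
1-(\rho/r)^{\frac nk-2}, & k<\frac n2,\\
\log (r/\rho), & k=\frac n2,\\
r^{2-\frac nk}-\rho^{2-\frac nk}, & k>\frac n2.
\end{cases}
\]
Given a bounded open set $\Omega$, the exterior Dirichlet problem is
\begin{equation}\label{P}
\left\{\begin{aligned}
&S_k(D^2u)=0 &&\text{in }\R^n\setminus\ov\Omega,\\
&u=0 &&\text{on }\p\Omega,\\
&u(x)/\Psi_1(|x|)\to1 &&\text{as }|x|\to\infty .
\end{aligned}\right.
\end{equation}
In the three cases, $u-1$, $u$ and $u+1$ solve the three problems posed by Ma and Zhang \cite{MZ}; see Theorem \ref{thm1}(ii). We leave out $k=n$, where the solution is the distance to the convex hull of $\Omega$.

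\subsection{Some known results}
\subsubsection{Results on bounded domains}
The Dirichlet problem with a positive right-hand side was solved in strictly $(k-1)$-convex domains by Caffarelli, Nirenberg and Spruck \cite{CNS}, and in the presence of a subsolution by Guan \cite{G1,G3}. For degenerate equations, $C^{1,1}$ estimates are due to Krylov; see \cite{ITW}. Weak solutions were developed by Trudinger and Wang \cite{Tr,TW}.

\subsubsection{Results on exterior domains}
Ma and Zhang \cite{MZ} proved that \eqref{P} has a unique solution $u\in C^{1,1}(\R^n\setminus\Omega)$ if $\Omega$ is smooth, convex and strictly $(k-1)$-convex. They also proved $|Du|\simeq|x|^{1-n/k}$ and $|D^2u|\le C|x|^{-n/k}$. For $k<n/2$, Xiao \cite{X} obtained a $C^{1,1}$ solution with starshapedness in place of convexity, together with its leading term at infinity. Z. Zhang \cite[Section 2]{Z} recently treated strictly starshaped, strictly $(k-1)$-convex domains for all $2\le k<n$. To our knowledge this is the largest class covered so far, and for $2\le k\le n-1$ no regularity beyond $C^{1,1}$ has been proved. Wang and Yang \cite{WY} construct smooth exterior potentials, but for a different, gradient-weighted equation.

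\subsection{Motivation}
\subsubsection{Geometric inequalities}
Monotone quantities along the level sets of $u$ give inequalities for curvature integrals of $\p\Omega$ \cite{MZ,X,YZ}. One would like to use them for all $(k-1)$-convex domains. This raises the question whether starshapedness can be removed from the regularity theorem.

\subsubsection{Regularity of extremal functions}
The solution of \eqref{P} is a real analogue of the pluricomplex Green function. That function is $C^{1,1}$ under a holomorphic convexity assumption \cite{G2}, and smooth outside a smooth strictly convex domain \cite{Lem}. Harmonic and $p$-harmonic potentials of convex bodies have strictly convex level sets \cite{Ga,Lew}; see \cite{Ko,BLS} for classical solutions of more general equations. For $k$-Hessian equations with a positive right-hand side, convexity of level sets can fail \cite{WX,WWW}. So a second question is whether the solution of \eqref{P} is smooth, and whether it inherits convexity from $\Omega$.

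\subsection{Our main results}
We assume that $\Omega$ is a bounded open set with Lipschitz boundary, not necessarily connected. After a translation, $B_{r_0}\subset\Omega\Subset B_{R_0}$. Solutions are understood as in Definition \ref{def} and are extended by zero to $\Omega$. The \emph{$k$-convex hull} of $\Omega$ is
\[
\widehat\Omega=\Big\{x:\ v(x)\le\max_{\ov\Omega}v\ \text{ for every continuous $k$-convex $v$ on }\R^n\Big\}.
\]
It contains $\ov\Omega$ and lies in the convex hull of $\ov\Omega$.

\subsubsection{General domains}
\begin{theorem}\label{thm1}
Problem \eqref{P} has a unique solution $u$, and the following hold.
\begin{enumerate}[(i)]
\item $\{u=0\}=\widehat\Omega$ and $u\in C^{1,1}_{\rm loc}(\R^n\setminus\widehat\Omega)$.
\item There are $\rho\in[r_0,R_0]$ and $R_1$ such that $u$ is real analytic in $\{|x|>R_1\}$ and satisfies there
\[
\big|D^m\big(u-\Psi_\rho(|x|)\big)\big|\le C_m|x|^{1-\frac nk-m}\qquad\text{for all }m\ge0 .
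\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm2}
Let $\p\Omega$ be smooth and strictly $(k-1)$-convex. The following are equivalent:
\begin{enumerate}[(a)]
\item $\widehat\Omega=\ov\Omega$;
\item $u\in C^{1,1}(\R^n\setminus\Omega)$ and $Du\neq0$ on $\p\Omega$.
\end{enumerate}
In this case $|Du|\le C|x|^{1-n/k}$ and $|D^2u|\le C|x|^{-n/k}$ in $\R^n\setminus\Omega$.
\end{theorem}

Condition (a) holds for the domains of \cite{MZ,X,Z}. It also holds for a thickening of any smooth bounded domain of $\R^{n-k}$, whatever its topology (Remark \ref{rem}).

\subsubsection{Convex domains}
\begin{theorem}\label{thm3}
Let $\Omega$ be any bounded convex domain. Then $u$ is real analytic in $\R^n\setminus\ov\Omega$. In this set $|Du|\ge c|x|^{1-n/k}$, the level sets of $u$ have positive principal curvatures, and $D^2u$ has $n-1$ positive eigenvalues and one negative eigenvalue. If $\p\Omega$ is smooth with positive principal curvatures, then $u\in C^\infty(\R^n\setminus\Omega)$.
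\end{theorem}

In particular, the $C^{1,1}$ solutions of \cite{MZ} with $k<n$ are analytic away from the boundary.

\subsubsection{Counterexamples}
\begin{theorem}\label{thm4}
Let $2\le k\le n-1$. Each of the following occurs for some $\Omega$ with smooth, strictly $(k-1)$-convex boundary.
\begin{enumerate}[(i)]
\item $\Omega$ is connected and $u$ is not differentiable at some point of $\R^n\setminus\ov\Omega$.
\item $\Omega$ is diffeomorphic to a ball and $\widehat\Omega\ne\ov\Omega$.
\item $\Omega$ is a union of $n+1$ balls, $\widehat\Omega=\ov\Omega$, and $u\notin C^\infty(\R^n\setminus\ov\Omega)$.
\end{enumerate}
\end{theorem}

Thus the theorem of Ma and Zhang is false for general strictly $(k-1)$-convex domains, and convexity in Theorem \ref{thm3} cannot be replaced by condition (a). We do not decide whether (a) implies interior $C^2$ regularity, nor whether $u$ is smooth for all starshaped domains as in \cite{X,Z}.

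The main idea for Theorem \ref{thm3} is a duality. It is classical that the Legendre transform of convex functions exchanges $S_k$ and $S_{n-k}$. We apply it to a solution whose Hessian has signature $(n-1,1)$, and find that the transform is an $(n-k)$-convex solution of the homogeneous $(n-k)$-Hessian equation. One Pogorelov-type estimate then bounds both $D^2u$ and $(D^2u)^{-1}$, so the equation is locally uniformly elliptic.

Section 2 collects the tools, and Section 3 contains the second order estimates. Section 4 treats convex rings. Section 5 constructs the exterior solution. Theorems \ref{thm1} and \ref{thm2} are proved in Section 6, Theorem \ref{thm3} in Section 7, and Theorem \ref{thm4} in Section 8.

\section{Preliminaries}
\subsection{$k$-convex solutions}
Let $\Gamma_k=\{S_1>0,\dots,S_k>0\}$, regarded as a set of matrices or of vectors, in any dimension. We put $S_0=1$, $S_{-1}=0$ and $S_k^{ij}=\p S_k/\p A_{ij}$, and write $(\lambda|i)$ for $\lambda$ with $\lambda_i$ deleted. A hypersurface is \emph{strictly $(k-1)$-convex} if its principal curvatures form a vector in $\Gamma_{k-1}$. We use the following standard facts \cite{CNS,W}.

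\begin{enumerate}[(G1)]
\item $\Gamma_k$ is an open convex cone and a component of $\{S_k>0\}$. It is stable under adding nonnegative matrices, and $(S_k^{ij})>0$ in it. On $\ov\Gamma_k$ the function $S_k^{1/k}$ is concave, $|A|\le C\lambda_1(A)$, and
\[
S_k^{ij}(A)B_{ij}\ge kS_k(A)^{1-1/k}S_k(B)^{1/k}\qquad(A,B\in\ov\Gamma_k).
\]
\item If $A\in\Gamma_k$, its restriction to any hyperplane lies in $\Gamma_{k-1}$. Conversely, if $A|_{e^\perp}\in\Gamma_{k-1}$, then $A+Ne\otimes e\in\Gamma_k$ for large $N$.
\item The vector $(1,\dots,1,-s,0,\dots,0)$ with $k$ ones lies in $\Gamma_k$ if $0\le s<1/k$. Hence, with $\alpha=1-\frac1{2k}$, the Hessian of $|x|^\alpha$ lies in $\Gamma_k$ for $x\neq0$ in every dimension $\ge k+1$.
\end{enumerate}

\begin{definition}\label{def}
An upper semicontinuous function is \emph{$k$-convex} if $D^2\phi\in\ov\Gamma_k$ wherever a smooth $\phi$ touches it from above. A lower semicontinuous function is a \emph{supersolution} if $D^2\phi\notin\Gamma_k$ wherever a smooth $\phi$ touches it from below. A \emph{solution} is a continuous function with both properties.
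\end{definition}

These are the viscosity notions for the operator $\Lambda(A)=\sup\{\tau:A-\tau I\in\Gamma_k\}$. They agree with the notions used in \cite{MZ}; see \cite{TW}. Solutions are stable under locally uniform limits. A $k$-convex function is subharmonic and its mollifications are $k$-convex. By (G2), a continuous $k$-convex function is subharmonic on $(n-k+1)$-planes, and on minimal hypersurfaces if $k\ge2$.

We use the \emph{comparison principle} \cite{TW,HL}: if $v$ is $k$-convex and $w$ is a supersolution in a bounded open set $G$, both semicontinuous on $\ov G$, and $v\le w$ on $\p G$, then $v\le w$ in $G$. It extends to unbounded $G$ when $0\le v\le w$ on $\p G$, $w>0$ near infinity and $v/w\to1$ there. To see this, apply it to $(1-\delta)v$ in $G\cap B_R$.

We call a smooth function $v$ a \emph{regular solution} of $S_k=\e$, with $\e\ge0$ constant, if
\[
D^2v\in\ov\Gamma_k,\qquad S_k(D^2v)=\e,\qquad \big(S_k^{ij}(D^2v)\big)>0 .
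\]
Put $L=S_k^{ij}(D^2v)\p_{ij}$. Then $Lv=k\e$, and $L$ annihilates the derivatives of $v$ along translations and rotations. At a point where $D^2v$ is diagonal,
\[
Lv_{11}=\sum_{i\ne j}S_{k-2}(\lambda|ij)\,(v_{ij1}^2-v_{ii1}v_{jj1}).
\]
Near $\lambda$, the set $\{S_k=\e\}$ is a smooth hypersurface bounding the convex set $\ov\Gamma_k\cap\{S_k\ge\e\}$, and the vector $(v_{ii1})_i$ is tangent to it. Hence the products $-v_{ii1}v_{jj1}$ contribute a nonnegative sum. Since $S_{k-2}(\lambda|ij)\ge0$, we obtain
\begin{equation}\label{conc}
Lv_{11}\ge2\sum_{i>1}S_{k-2}(\lambda|1i)\,v_{11i}^2,\qquad Lv_{ee}\ge0\ \text{ for every vector }e .
\end{equation}

\subsection{Nondegenerate matrices}
Let $\cN_k=\{A:\ \lambda_{n-1}(A)>0,\ S_k(A)=0\}$. For example, $D^2\Psi_\rho(|x|)\in\cN_k$.

\begin{lemma}\label{dual}
If $A\in\cN_k$, then $\lambda_n<0$, $A\in\p\Gamma_k$, $(S_k^{ij}(A))>0$ and $A^{-1}\in\cN_{n-k}$.
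\end{lemma}
\begin{proof}
Let $\lambda'=(\lambda|n)$. Then $\lambda_n=-S_k(\lambda')/S_{k-1}(\lambda')<0$. For $s>0$ we have $S_k(\lambda+se_n)=sS_{k-1}(\lambda')>0$, and $\lambda+se_n$ has positive entries for large $s$. So $\lambda+se_n\in\Gamma_k$ for all $s>0$, and $\lambda\in\p\Gamma_k$. For $i<n$, Newton's inequality gives
\[
S_{k-1}(\lambda')\,S_{k-1}(\lambda|i)=S_{k-1}(\lambda'|i)^2-S_k(\lambda'|i)S_{k-2}(\lambda'|i)>0 .
\]
Finally $S_{n-k}(A^{-1})=S_k(A)/\det A=0$, and $A^{-1}$ has $n-1$ positive eigenvalues.
\end{proof}

In particular $\{A\in\cN_k:\lambda_{n-1}\ge c,\ |A|\le C\}$ is a compact set of invertible matrices.

\subsection{Existence and regularity theorems}
We quote four results.
\begin{enumerate}[(T1)]
\item (Guan \cite{G1,G3}.) Let $U$ be a smooth bounded open set, and let $\un v\in C^\infty(\ov U)$ satisfy $D^2\un v\in\Gamma_k$ on $\ov U$. If $0<\e<\min S_k(D^2\un v)$, there is a regular solution $v\in C^\infty(\ov U)$ of $S_k=\e$ with $v=\un v$ on $\p U$ and $v\ge\un v$.
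\item (Trudinger \cite{Tr}, Chou--Wang \cite{CW}.) A regular solution in $B_r$ satisfies $|Dv(0)|\le C(n,k)\,r^{-1}\sup_{B_r}|v|$. The case $\e=0$ follows from the case $\e>0$ by approximation, using (T1).
\item (Savin \cite{Sa}.) Let $\phi$ be smooth on a closed ball $B$, with $D^2\phi\in\cN_k$. For each $\delta>0$ there is $c>0$ such that every solution $v$ with $|v-\phi|\le c$ in $B$ satisfies $\|v-\phi\|_{C^{2,1/2}(\frac12B)}\le\delta$. This is the small perturbation theorem for the operator $M\mapsto\Lambda(D^2\phi(x)+M)$, which by Lemma \ref{dual} is smooth and uniformly elliptic near $M=0$.
\item (Evans--Krylov and Schauder \cite{GT}, Morrey \cite{Mo}.) Smooth functions whose Hessians lie in a fixed compact set $\mathcal K\subset\cN_k$ have uniformly bounded derivatives of each order $\ge2$. This holds in the interior, and up to a smooth boundary on whose components they are constant. Indeed, by (G1) they solve the concave uniformly elliptic equation $\min_{B\in\mathcal K}S_k^{ij}(B)v_{ij}=0$. A $C^{2,1/2}$ function with Hessian in $\cN_k$ is real analytic.
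\end{enumerate}

\subsection{Level sets and the Legendre transform}
A domain is \emph{uniformly convex} if it is bounded and its boundary is smooth with positive principal curvatures. Let $\Omega\Subset W$ be uniformly convex, $U=W\setminus\ov\Omega$ and $T>0$. We call $v\in C^\infty(\ov U)$ a \emph{strictly quasiconvex solution} if
\begin{equation}\label{ring}
S_k(D^2v)=0,\qquad v|_{\p\Omega}=0,\qquad v|_{\p W}=T,
\end{equation}
and if $Dv\ne0$ and $D^2v|_{Dv^\perp}>0$ on $\ov U$. By interlacing of eigenvalues, $D^2v\in\cN_k$. The level set $\{v=t\}$ bounds a uniformly convex body, whose support function we denote by $h(\xi,t)$. For $k=1$ the convexity in $t$ proved below is classical; see \cite{Lo}.

\begin{lemma}\label{leg}
For $\xi\ne0$, the function $h(\xi,t)$ is strictly convex in $t\in[0,T]$. Moreover $|Dv|\ge\min_{\p W}|Dv|$ and $0<\p_th\le|\xi|/\min_{\p W}|Dv|$. The map $Dv$ is a diffeomorphism of $\ov U$ onto its image. The function
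\[
v^*(\xi)=\min_{0\le t\le T}\big(h(\xi,t)-t\big)
\]
satisfies, at $\xi=Dv(x)$,
\[
v^*=x\cdot\xi-v(x),\qquad Dv^*=x,\qquad D^2v^*=(D^2v(x))^{-1}\in\cN_{n-k}.
\]
The minimum is attained in $(0,T)$ if and only if $\xi\in Dv(U)$.
\end{lemma}
\begin{proof}
Let $A=D^2v(x)$ and $\xi=Dv(x)$. By Cramer's rule,
\begin{equation}\label{cramer}
\langle A^{-1}\xi,\xi\rangle=|\xi|^2\,\frac{\det(A|_{\xi^\perp})}{\det A}<0 .
\end{equation}
Fix a unit vector $\theta$. Let $X(t)$ be the point of $\{v=t\}$ with normal $\theta$, and write $Dv(X)=p(t)\theta$. Differentiation gives $p\,\theta\cdot X'=1$ and $AX'=p'\theta$. Therefore $\p_th(\theta,t)=1/p$ and $1/p=p'\langle A^{-1}\theta,\theta\rangle$. So $p'<0$.

This gives the strict convexity, the bounds, and the injectivity of $Dv$. It also shows that $\p_t(h(\xi,t)-t)=0$ exactly when $\xi=Dv(x)$ with $v(x)=t$. The remaining formulas follow from the chain rule and Lemma \ref{dual}.
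\end{proof}

\section{Second order estimates}
\subsection{The weighted interior estimate}
The following lemma is a version of the estimate of Chou and Wang \cite{CW}, which is also used in \cite{MZ}. The splitting of the indices follows \cite{SUW}. We will apply the lemma with $m=k$ and with $m=n-k$.

\begin{lemma}\label{pog}
Let $G$ be a bounded open set, and let $v\in C^2(\ov G)$ be a regular solution of $S_m=\e$ in $G$. Let $\eta\in C^2(\ov G)$ satisfy $\eta>0$ and $L\eta\ge0$ in $G$. If $\eta,|D\eta|,|Dv|\le M$, then
\[
\sup_G\eta^4|D^2v|\le C(n)\Big(M^5+\max_{\p G}\eta^4|D^2v|\Big).
\]
\end{lemma}
\begin{proof}
Let $\mu=1/(4M^2)$. Suppose that $\eta^4\lambda_1(D^2v)e^{\mu|Dv|^2/2}$ has a positive maximum at an interior point. It suffices to prove $\eta\lambda_1\le C(n)M^2$ there.

Choose coordinates in which $D^2v=\diag(\lambda)$ at this point. Then $\log v_{11}+4\log\eta+\frac\mu2|Dv|^2$ also has a maximum there. Write
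\[
a_i=S_m^{ii},\qquad p_i=v_{11i}/\lambda_1,\qquad q_i=\eta_i/\eta,\qquad b_i=2\lambda_1S_{m-2}(\lambda|1i)\ (i>1),\qquad b_1=0 .
\]
By \eqref{conc},
\begin{equation}\label{max}
p_i+4q_i+\mu v_i\lambda_i=0,\qquad 0\ge\sum_i\Big[(b_i-a_i)p_i^2-4a_iq_i^2+\mu a_i\lambda_i^2\Big].
\end{equation}
Let $J=\{i:\ a_i>8a_1,\ \lambda_i\ge-\lambda_1/6\}$.

For $i\in J$, the identity $a_i-a_1=(\lambda_1-\lambda_i)S_{m-2}(\lambda|1i)$ gives $b_i\ge2\cdot\frac78\cdot\frac67a_i=\frac32a_i$. The first relation in \eqref{max} gives $4q_i^2\le\frac12p_i^2+\frac\mu8\lambda_i^2$. So the $i$-th term of the sum is nonnegative.

For $i\notin J$ we use $b_i\ge0$ and $p_i^2\le32q_i^2+\frac\mu2\lambda_i^2$. We arrive at
\[
0\ge\sum_{i\notin J}a_i\Big(\frac{\lambda_i^2}{8M^2}-\frac{36M^2}{\eta^2}\Big).
\]
If $\eta\lambda_1>C(n)M^2$, the terms with $\lambda_i<-\lambda_1/6$ are positive. The other indices have $a_i\le8a_1$ and include $i=1$. Their sum is at least $a_1\big(\lambda_1^2/(8M^2)-288nM^2/\eta^2\big)>0$. This is a contradiction.
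\end{proof}

\subsection{The estimate on the boundary}
This argument is standard \cite{CNS,G1}; compare \cite[Section 3]{MZ}.

\begin{lemma}\label{bdry}
Let $G$ be a one-sided neighborhood of a smooth closed hypersurface $\Sigma$. Let $v\in C^\infty(\ov G)$ be a regular solution of $S_k=\e$ which is constant on $\Sigma$. Assume that:
\begin{enumerate}[(1)]
\item $|Dv|\le M$ in $G$ and $|Dv|\ge1/M$ on $\Sigma$;
\item $\Sigma$ is strictly $(k-1)$-convex for the outer normal $Dv/|Dv|$;
\item some $\un v\in C^2(\ov G)$ with $D^2\un v\in\Gamma_k$ on $\ov G$ satisfies $\un v\le v$, with equality on $\Sigma$.
\end{enumerate}
Then $|D^2v|\le C$ on $\Sigma$ if $\e\le\e_0$. The constants $C$ and $\e_0>0$ depend only on $G,\Sigma,M,\un v$, and are uniform for smooth compact families of these data.
\end{lemma}
\begin{proof}
Near a point of $\Sigma$, taken as the origin, write $\Sigma$ as $x_n=\frac12\sum_{\beta<n}\kappa_\beta x_\beta^2+O(|x'|^3)$. The tangential block of $D^2v(0)$ is $|Dv|$ times the second fundamental form. So it is bounded, and its $S_{k-1}$ is at least $c>0$.

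Choose $\theta,\e_0>0$ with $D^2\un v-2\theta I\in\Gamma_k$ and $S_k(D^2\un v-2\theta I)\ge\e_0$. By (G1), the function $b=v-\un v+\theta|x|^2$ satisfies $Lb\le0$. Let $\mathcal T=\p_\beta+\kappa_\beta(x_\beta\p_n-x_n\p_\beta)$. Then $L\mathcal Tv=0$, and $|\mathcal Tv|\le C|x|^2\le C'b$ on the boundary of $G\cap B_\delta$. The maximum principle gives $|\mathcal Tv|\le C'b$ in $G\cap B_\delta$. Hence $|v_{\beta n}(0)|\le C$.

Finally, $S_k(D^2v)$ is affine in $v_{nn}$. Its leading coefficient is at least $c$ and its other terms are bounded. So $|v_{nn}(0)|\le C$.
\end{proof}

\section{The Dirichlet problem in a convex ring}
\begin{theorem}\label{thmring}
If $\Omega\Subset W$ are uniformly convex, then \eqref{ring} has a strictly quasiconvex solution $v\in C^\infty(\ov U)$.
\end{theorem}
\begin{proof}
We deform the ring, as in \cite{Ko}. Assume $0\in\Omega$, and put $\Omega_s=(1-s)B_1+s\Omega$ and $W_s=(1-s)B_2+sW$. Consider the set of $s\in[0,1]$ for which a strictly quasiconvex solution exists. It contains $0$, since the radial solution is one. It is open by the implicit function theorem, because $L$ is uniformly elliptic and has no term of order zero. To see that it is closed we prove estimates independent of $s$, and drop $s$ from the notation.

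\emph{Step 1: gradient estimates.} Let $d=\dist(\cdot,\Omega)$, and let $\varphi$ be a defining function of $W$ with $D^2\varphi>0$. Let $H$ be the harmonic function with the boundary values of $v$. For small $\tau$ and large $N$, comparison gives
\[
\max\{\tau(e^d-1),\,T+N\varphi\}\le v\le H .
\]
So $c\le|Dv|\le C$ and $x\cdot Dv\ge c$ on $\p U$. Since $Lv_i=0$ and $L(x\cdot Dv)=0$, we get $c\le|Dv|\le C$ in $U$.

\emph{Step 2: the Hessian.} Both lower barriers have positive definite Hessians. Lemma \ref{bdry} therefore bounds $D^2v$ on $\p U$, and \eqref{conc} bounds it in $U$.

\emph{Step 3: the inverse Hessian.} On $\p U$ the tangential block of $D^2v$ is at least $cI$. Hence $D^2v$ lies in a fixed compact subset of $\cN_k$ on $\p U$. Put $Q=\xi_i\xi_jv^*_{ij}$. By \eqref{cramer},
\[
|D^2v^*|\le C\quad\text{and}\quad Q\le-c\qquad\text{on }Dv(\p U).
\]
By Lemmas \ref{dual} and \ref{leg}, $v^*$ is a regular solution of $S_{n-k}=0$ in $Dv(U)$. Let $L^*$ be its linearized operator. By \eqref{conc} we have $L^*v^*_{ee}\ge0$, and
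\begin{equation}\label{Q}
L^*Q=\xi_i\xi_jL^*v^*_{ij}+4\xi_jL^*v^*_j+2L^*v^*\ge0 .
\end{equation}
Thus $|D^2v^*|\le C$ and $Q\le-c$ everywhere in $Dv(U)$.

By Steps 2 and 3, $D^2v$ stays in a fixed compact subset of $\cN_k$, and (T4) bounds all derivatives on $\ov U$. A limit of such solutions has $Dv\ne0$, $D^2v|_{Dv^\perp}\ge0$ and $Q<0$. By the identity in \eqref{cramer}, $D^2v|_{Dv^\perp}>0$. So the set is closed.
\end{proof}

\section{The exterior solution and its approximations}
\subsection{Existence, uniqueness and the zero set}
Uniqueness for \eqref{P} follows from the comparison principle.

For $R>R_0$, prescribe the values $0$ on $\p\Omega$ and $\Psi_{R_0}(R)$ on $\p B_R$. The function $\Psi_{R_0}^+(|x|)$ is $k$-convex and takes these values. Since $\p\Omega$ is Lipschitz, a harmonic function takes them too, and it is a supersolution. Perron's method \cite[Theorem 4.1]{CIL} gives a solution $u_R\in C(\ov B_R\setminus\Omega)$. By comparison, for $R'>R$,
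\[
\Psi_{R_0}^+\le u_R\le\Psi_{r_0},\qquad u_R\le u_{R'}\le\frac{\Psi_{r_0}(R)}{\Psi_{R_0}(R)}\,u_R\qquad\text{in }B_R\setminus\ov\Omega .
\]
The quotient tends to $1$. So $u_R$ converges, uniformly on bounded sets, to a solution $u$ of \eqref{P} with
\begin{equation}\label{C0}
\Psi_{R_0}^+\le u\le\Psi_{r_0}\qquad\text{in }\R^n\setminus\Omega .
\end{equation}

Since $u\ge0$, its extension by zero is $k$-convex in $\R^n$. Hence $u=0$ on $\widehat\Omega$. Conversely, let $v$ be continuous and $k$-convex in $\R^n$, with $v\le0$ on $\ov\Omega$, and let $R>R_0$. For small $\tau>0$ we have $\tau v\le u$ on $\p B_R$, and therefore
\begin{equation}\label{hull}
\tau v\le u\quad\text{in }B_R .
\end{equation}
This proves $\{u=0\}=\widehat\Omega$.

\subsection{Asymptotic behavior}
We prove Theorem \ref{thm1}(ii). The first step is Alexandrov reflection, used as in \cite{CG}. We claim that
\begin{equation}\label{refl}
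u(x)\le u(y)\qquad\text{if }|y|\ge|x|+2R_0 .
\end{equation}
The hyperplane bisecting $x$ and $y$ has distance at least $(|y|-|x|)/2\ge R_0$ from the origin. So $u$ is a solution in the half-space containing $y$. The reflection of $u$ is $k$-convex and agrees with $u$ on the hyperplane. Comparison in the half-space gives \eqref{refl}.

For $r\ge R_0$, let $M(r)$ and $m(r)$ be the maximum and the minimum of $u$ on $\p B_r$. The value $\Psi_\rho(r)$ is strictly decreasing in $\rho$. By \eqref{C0} we can therefore write
\[
M(r)=\Psi_{\rho_1(r)}(r),\qquad m(r)=\Psi_{\rho_2(r)}(r),\qquad r_0\le\rho_1(r)\le\rho_2(r)\le R_0 .
\]
Comparison outside $B_r$ shows that $\rho_1$ is nondecreasing and $\rho_2$ is nonincreasing. Let $\bar\rho_1\le\bar\rho_2$ be their limits. By \eqref{refl},
\[
\Psi_{\bar\rho_1}(r)\le M(r)\le m(r+2R_0)\le\Psi_{\bar\rho_2}(r+2R_0).
\]
Since $k<n$, letting $r\to\infty$ forces $\bar\rho_1=\bar\rho_2=:\rho$. The same inequalities then give
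\[
\Psi_\rho(|x|-2R_0)\le u(x)\le\Psi_\rho(|x|+2R_0)\qquad\text{for }|x|\ge3R_0 .
\]
This is the estimate of order zero.

On $\{\frac12<|y|<2\}$ we have $R^{n/k-2}\Psi_\rho(R|y|)=\phi(y)+c_R$, where $\phi$ does not depend on $R$ and $D^2\phi\in\cN_k$. The solution $R^{n/k-2}u(Ry)-c_R$ differs from $\phi$ by a function $w=O(1/R)$. By (T3) and (T4), for large $R$ this solution is analytic on a smaller annulus, with bounded derivatives. There $w$ solves the uniformly elliptic linear equation with coefficients $\int_0^1S_k^{ij}(D^2\phi+sD^2w)\,ds$. Schauder estimates give $|D^mw|\le C_m/R$ on $|y|=1$. Scaling back proves Theorem \ref{thm1}(ii).

In particular, for large $|x|$ we have $x\cdot Du>0$ and $D^2u|_{Du^\perp}>0$. \emph{From now on we fix $T<\sup u$ so large that $\{u\ge T\}$ lies in the interior of this region, and we put $W=\{u<T\}$.} Then $W$ is uniformly convex, and $u$ is analytic near $\R^n\setminus W$. Let $\varphi\in C^\infty(\ov W)$ be a defining function of $W$ with $D^2\varphi>0$.

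\subsection{Estimates for approximating solutions}
\begin{lemma}\label{approx}
Let $0<a<T/2$. Let $\Omega'$ be a smooth open set with $\ov\Omega\subset\Omega'\Subset\{u<a\}$, and put $U=W\setminus\ov{\Omega'}$. Let $v_i\in C^\infty(\ov U)$ be regular solutions of $S_k=\e_i$, where $\e_i\to0$. Assume that $v_i=T$ on $\p W$ and that $v_i\to u$ uniformly. Then, for large $i$, the $v_i$ are uniformly bounded in $C^2$ on $\{2a\le u\le T\}$, and $|Dv_i|\ge c>0$ on $\p W$.
\end{lemma}
\begin{proof}
Let $H$ be harmonic in $U$, equal to $a$ on $\p\Omega'$ and to $T$ on $\p W$. For a fixed large $N$, comparison gives $T+N\varphi\le v_i\le H$. Hence $c\le|Dv_i|\le C$ on $\p W$.

The sets $\{v_i=a\}$ stay at a fixed distance from $\p U$, so (T2) bounds $|Dv_i|$ on them. By the maximum principle, $|Dv_i|\le C$ in $G_i=\{v_i>a\}$. Lemma \ref{bdry} then bounds $D^2v_i$ on $\p W$. Now apply Lemma \ref{pog} in $G_i$ with $\eta=v_i-a$, for which $L\eta=k\e_i\ge0$.
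\end{proof}

\section{Proof of Theorem \ref{thm1} and Theorem \ref{thm2}}
\subsection{Interior $C^{1,1}$ estimates}
For Theorem \ref{thm1} it remains to prove the $C^{1,1}$ regularity in $\{0<u<T\}$. Let $\chi$ be a cutoff function, equal to $1$ near $\p W$ and supported where $u$ is smooth. Let $u^{(s)}$ be the mollification of $u$ at scale $s$, and put
\[
\un v_i=\chi u+(1-\chi)u^{(s_i)}+\varphi/i .
\]
On the support of $\chi$ we have $u^{(s)}\to u$ in $C^2$. So for small enough $s_i$ we have $D^2\un v_i\in\Gamma_k$ on $\ov W$, and $\un v_i<0$ on $\p\Omega$. Also $\un v_i=T$ on $\p W$, and $\un v_i\to u$ uniformly.

Fix $a$, $\Omega'$ and $U$ as in Lemma \ref{approx}. By (T1) there are regular solutions $v_i$ of $S_k=\e_i$ in $U$, with $\e_i\to0$ and with the boundary values of $\un v_i$. They satisfy
\[
\un v_i\le v_i\le u+\max|\un v_i-u| .
\]
Thus $v_i\to u$ uniformly, and Lemma \ref{approx} shows that $u\in C^{1,1}_{\rm loc}(\{2a<u<T\})$. Since $a$ is arbitrary, Theorem \ref{thm1} is proved. \qed

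\subsection{Regularity up to the boundary}
Let $d=\dist(\cdot,\Omega)$.

Assume (b). Then $u>0$ on a collar $\{0<d\le d_0\}$. Comparison with a small positive constant in $\{d>d_0\}\cap B_R$ shows that $u>0$ outside $\ov\Omega$. This is (a).

Assume (a), and let $U=W\setminus\ov\Omega$. By (G2), for suitable $N$ and $d_0$ the function $\sigma=e^{Nd}-1$ has Hessian in $\Gamma_k$ on the closed outer collar of width $2d_0$. By (a), $u$ has a positive lower bound on $\{d\ge d_0\}$. So we can fix $i$ large, and then $\tau>0$ small, such that $\un v_i>\tau\sigma$ on $\{d_0\le d\le2d_0\}$. On $\p\Omega$ we have $\un v_i<0=\tau\sigma$.

Take a regularized maximum of $\tau\sigma$ and $\un v_i$ in the collar, and extend it by $\un v_i$. This gives $\un w\in C^\infty(\ov U)$ with $D^2\un w\in\Gamma_k$, equal to $\tau\sigma$ near $\p\Omega$ and to $T$ on $\p W$.

For small $\e$, (T1) gives regular solutions $v_\e$ of $S_k=\e$ with $\un w\le v_\e\le H$. Here $H$ is the harmonic function with the same boundary values. Hence $c\le|Dv_\e|\le C$ on $\p U$, and $|Dv_\e|\le C$ in $U$. Lemma \ref{bdry} and \eqref{conc} give $|D^2v_\e|\le C$ in $U$.

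A subsequence converges in $C^1(\ov U)$ to a solution with the boundary values of $u$, and this solution is $u$ by comparison. This proves (b). The decay estimates follow from Theorem \ref{thm1}(ii). \qed

\begin{remark}\label{rem}
Condition (a) holds whenever $\ov\Omega=\{\psi\le0\}$ for a continuous $k$-convex $\psi$ on $\R^n$. For convex $\Omega$ take $\psi=d$. For a strictly starshaped, strictly $(k-1)$-convex $\Omega$ with gauge function $g$, take $\psi=g^N-1$ with $N$ large. This function is $k$-convex by (G2), as observed by Xiao \cite{X}.

Now let $\{f<0\}\subset\R^{n-k}$ be any smooth bounded domain, where $D^2f$ is bounded and $0$ is a regular value of $f$. For large $N$, the function $\psi=f(y)+N|z|^2$ on $\R^{n-k}\times\R^k$ has Hessian in $\Gamma_k$. So Theorem \ref{thm2} applies to $\Omega=\{\psi<0\}$, which is diffeomorphic to $\{f<0\}\times B^k$. If $\Omega$ is not contractible, $u$ must have critical points. This is why (b) requires $Du\neq0$ only on $\p\Omega$.
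\end{remark}

\section{Proof of Theorem \ref{thm3}}
If $\Omega$ is uniformly convex, then by comparison $u$ agrees in $W\setminus\ov\Omega$ with the solution from Theorem \ref{thmring}. This proves the last assertion of Theorem \ref{thm3}. From now on $\Omega$ is any bounded convex domain, so that $u>0$ outside $\ov\Omega$.

\subsection{Approximation by convex rings}
Choose uniformly convex domains $\Omega_i\supset\ov\Omega$ converging to $\Omega$. Let $u_i$ be the solution from Theorem \ref{thmring} in $U_i=W\setminus\ov\Omega_i$, extended by zero. By comparison,
\[
u_i\le u\le u_i+\delta_i\quad\text{in }W,\qquad\text{where }\delta_i=\max_{\ov\Omega_i}u\to0 .
\]
By Lemma \ref{approx}, the $u_i$ are bounded in $C^2$ on compact subsets of $\ov W\setminus\ov\Omega$. By Lemmas \ref{approx} and \ref{leg}, $|Du_i|\ge c$ in $U_i$. So $u_i\to u$ in $C^1_{\rm loc}$, and $|Du|\ge c$ in $W\setminus\ov\Omega$.

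For $0\le t\le T$, the set $K_t=\{u\le t\}$ is the intersection of the sets $\{u_i\le t\}\subset\ov W$, so it is convex. Let $h(\xi,t)$ and $h_i(\xi,t)$ be the support functions of $K_t$ and $\{u_i\le t\}$. For bounded $\xi$, the $h_i$ are uniformly Lipschitz in $t$ by Lemma \ref{leg}. Also $\{u_i\le t-\delta_i\}\subset K_t\subset\{u_i\le t\}$. Hence $h_i\to h$ uniformly for bounded $\xi$, and $h$ is continuous and convex in $t$. Put
\[
f(\xi,t)=h(\xi,t)-t,\qquad u^*(\xi)=\min_{0\le t\le T}f(\xi,t).
\]
Then $u_i^*\to u^*$ locally uniformly. By Lemma \ref{leg} and stability, $u^*$ is a solution of the homogeneous $(n-k)$-Hessian equation in the open set
\[
\mathcal O=\{\xi:\ u^*(\xi)<f(\xi,0),\ \ u^*(\xi)<f(\xi,T)\}.
\]

\subsection{The estimate for the inverse Hessian}
We apply Lemma \ref{pog} with $m=n-k$ to $u_i^*$ in $Du_i(U_i)$, using the weight
\[
\eta_i(\xi)=h_i(\xi,0)-u_i^*(\xi).
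\]
By Lemma \ref{leg}, $0<\eta_i\le T$ in $Du_i(U_i)$ and $\eta_i=0$ on $Du_i(\p\Omega_i)$. The function $h_i(\cdot,0)$ is smooth and convex away from the origin, and $L^*u_i^*=0$. So $L^*\eta_i\ge0$. The gradients of $u_i^*$ and $h_i(\cdot,0)$ take values in $\ov W$. On $\p W$ the matrices $D^2u_i$ are bounded and their tangential blocks are at least $cI$, so their inverses are bounded. Therefore
\begin{equation}\label{inv}
\eta_i(Du_i(x))^4\,\big|(D^2u_i(x))^{-1}\big|\le C\qquad\text{in }U_i .
\end{equation}
Locally uniformly in $W\setminus\ov\Omega$, the weight $\eta_i(Du_i(x))$ converges to
\[
\eta(x)=f(Du(x),0)-u^*(Du(x))\ge0 .
\]

\subsection{Positivity of the weight}
\begin{lemma}\label{pos}
We have $\eta>0$ in $W\setminus\ov\Omega$.
\end{lemma}
\begin{proof}
Suppose that $\eta(x_0)=0$. Put $\xi_0=Du(x_0)\neq0$ and $c_0=u^*(\xi_0)$. The convex function $f(\xi_0,\cdot)$ attains its minimum $c_0$ at $t=0$. It also attains it at $t=u(x_0)$, by passing to the limit in Lemma \ref{leg}. Near $t=T$ it is strictly convex, by the computation in that lemma. So its set of minimum points is an interval $[0,t_0]$ with $0<t_0<T$.

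Let $\ell(x)=x\cdot\xi_0-c_0$. For $0\le t\le t_0$ we have $\max_{K_t}\ell=t$. Consider the faces $F_t=K_t\cap\{\ell=t\}$. Then
\begin{equation}\label{touch}
u\ge\ell\ \text{ in }\{0<u<t_0\},\qquad\text{with equality exactly on }\bigcup_{0<t<t_0}F_t .
\end{equation}

\emph{Step 1: a blow-up of $u^*$.} Fix $R$ with $W\subset B_R$. For $s>0$ put
\[
\Theta_s(\zeta,t)=\frac{f(\xi_0+s\zeta,t)-c_0}{s},\qquad \Theta_s(\zeta)=\min_t\Theta_s(\zeta,t)=\frac{u^*(\xi_0+s\zeta)-c_0}{s}.
\]
For $t\le t_0$ we have $|\Theta_s(\zeta,t)|\le R|\zeta|$. As $s\downarrow0$, $\Theta_s(\zeta,t)$ decreases to the support function $h_{F_t}(\zeta)$ \cite[Theorem 1.7.2]{Sc}. So $h_{F_t}(\zeta)$ is convex and bounded in $t\in[0,t_0]$. Consequently $F_t$ converges, as $t\uparrow t_0$, to a compact convex set $F\subset\{\ell=t_0\}$. We claim that
\[
\Theta_s(\zeta)\to\Theta(\zeta):=\inf_{0<t<t_0}h_{F_t}(\zeta)\qquad\text{locally uniformly}.
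\]

The $\Theta_s(\cdot)$ are uniformly Lipschitz, so pointwise convergence suffices. Clearly $\limsup\Theta_s\le\Theta$. By convexity in $t$, we have $\Theta_s(\zeta,t)\ge h_{F_t}(\zeta)\ge\Theta(\zeta)$ for all $t\in[0,t_0]$. Let $t_s$ minimize $\Theta_s(\zeta,\cdot)$. Then $(t_s-t_0)^+\to0$. If $t_s>t_0$, convexity in $t$ gives
\[
\Theta_s(\zeta,t_s)\ge\Theta_s(\zeta,t_0)-2R|\zeta|\,\frac{t_s-t_0}{t_0}.
\]
So $\liminf\Theta_s\ge\Theta$, and the claim follows.

\emph{Step 2: $\dim F\le n-k-1$.} We have $\Theta(-\xi_0)=-c_0-t_0<h_{F_0}(-\xi_0)$ and $f(\xi_0,T)>c_0$. Thus $\xi_0+s\zeta\in\mathcal O$ for $\zeta$ near $-\xi_0$ and small $s$. By stability, $\Theta$ solves the homogeneous $(n-k)$-Hessian equation near $-\xi_0$. Since $\ell=t$ on $F_t$,
\[
\frac{\Theta(-\xi_0+\delta\zeta)-\Theta(-\xi_0)}{\delta}=\inf_{0<t<t_0}\Big(\frac{t_0-t}{\delta}+h_{F_t}(\zeta)\Big)\longrightarrow h_F(\zeta)\qquad(\delta\downarrow0),
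\]
locally uniformly. So $h_F$ solves the same equation in $\R^n$.

Suppose that $F$ contained a ball with center $y$ and radius $r$ in an $(n-k)$-plane. Let $\zeta'$ be the component of $\zeta$ parallel to this plane. Then $y\cdot\zeta+r|\zeta'|^2$ would touch $h_F$ from below at $0$, and its Hessian lies in $\Gamma_{n-k}$. This is impossible.

\emph{Step 3: a test function for $u$.} By Step 2, there is a $(k+1)$-dimensional subspace containing $\xi_0$ whose orthogonal projection $\pi$ maps $F$ to a single point $y$. With $\alpha=1-\frac1{2k}$, put
\[
\psi(x)=|\pi x-y|^\alpha-N(t_0-\ell(x)),\qquad Z=\ov{\textstyle\bigcup_{0<t<t_0}F_t}.
\]
On $Z\cap\{\ell=t_0\}=F$ we have $\psi=0$. Fix $N$ so large that $\psi<0$ on $Z\cap\{\ell=0\}$. On $F_t$ we have $|\pi x-y|\ge(t_0-t)/|\xi_0|$. Since $\alpha<1$, it follows that $\psi>0$ on $F_t$ for $t<t_0$ close to $t_0$. So $\psi|_Z$ attains its maximum at a point $x_1$ with $0<u(x_1)=\ell(x_1)<t_0$.

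By (G3), on a small closed ball $B\subset\{0<u<t_0\}$ about $x_1$, the function
\[
\tilde\psi=\psi-\psi(x_1)-\kappa|x-x_1|^2
\]
has Hessian in $\Gamma_k$ for some $\kappa>0$. It is negative on $Z\cap\p B$. By \eqref{touch}, for small $\tau>0$ the function $u-\ell-\tau\tilde\psi$ is positive on $\p B$. It vanishes at $x_1$, so it has an interior minimum. This contradicts the fact that $u$ is a supersolution.
\end{proof}

\subsection{Conclusion}
By \eqref{inv} and Lemma \ref{pos}, on each compact subset of $W\setminus\ov\Omega$ the matrices $D^2u_i$ lie, for large $i$, in a fixed compact subset of $\cN_k$. By (T4), $u_i\to u$ smoothly there, $D^2u\in\cN_k$, and $u$ is analytic.

In the limit we have $D^2u|_{Du^\perp}\ge0$ and $Q=\langle(D^2u)^{-1}Du,Du\rangle\le0$. In the local coordinates $\xi=Du$, the function $Q$ satisfies \eqref{Q}, and it is negative near $\p W$. The strong maximum principle gives $Q<0$ in the connected set $W\setminus\ov\Omega$. By the identity in \eqref{cramer}, $D^2u|_{Du^\perp}>0$. Outside $W$, all assertions follow from Theorem \ref{thm1}(ii). \qed

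\section{Counterexamples}
In this section $2\le k\le n-1$. Problem \eqref{P} is invariant under translations, so we do not require $0\in\Omega$.

\subsection{A solution with a corner}
Write $x=(y,z)\in\R^{n-k+1}\times\R^{k-1}$, and let
\[
\Omega=\{(|y|-1)^2+|z|^2<\delta^2\}.
\]
This set is connected. Its boundary has $k-1$ principal curvatures equal to $1/\delta$, and the others are bounded as $\delta\to0$. So it is strictly $(k-1)$-convex for small $\delta$.

For $|z|\le\delta$, the function $u(\cdot,z)$ is nonnegative, subharmonic, and zero on $\{|y|=1\}$. Hence $u(0,z)=0$. On the other hand, \eqref{hull} gives $u\ge\tau(|z|-\delta)$ on bounded sets. So $u$ is not differentiable at the points $(0,z)$ with $|z|=\delta$, which lie outside $\ov\Omega$. This proves Theorem \ref{thm4}(i).

\subsection{A ball with a larger hull}
Use polar coordinates $(r,\theta)$, $|\theta|<\pi$, in the $(x_1,x_2)$-plane, and let $z=(x_3,\dots,x_n)$. For $3\le\beta<\pi$ put
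\[
\Omega=\{f<\delta^2\},\qquad f=(r-1)^2+|z|^2+\delta^2\theta^2/\beta^2 .
\]
This is a bent ellipsoid. On $\ov\Omega$, the eigenvalues of $D^2f$ are $(2,\dots,2,0)+O(\delta)$. Fix $\delta$ so small that they lie in $\Gamma_{n-1}$ for all $\beta$. By (G2), $\p\Omega$ is strictly $(k-1)$-convex.

At its two tips $\Omega$ contains two balls, whose radius $b$ does not depend on $\beta$. They are mirror images in the hyperplane $\{x_2=0\}$, and their distance $\gamma$ from it tends to $0$ as $\beta\to\pi$.

Fix a compact piece of a catenoid, bounded by two spheres at heights $\pm1$ above its plane of symmetry. Scale it by $2\gamma$ and place it symmetrically on the axis through the centers of the two balls. For small $\gamma$ its boundary lies in the balls, because $(b-\gamma)^2+C\gamma^2<b^2$. Since $u$ is subharmonic on minimal hypersurfaces, it vanishes on this catenoid. The waist of the catenoid lies in $\{x_2=0,\ x_1<0\}$, which does not meet $\ov\Omega$. This proves Theorem \ref{thm4}(ii).

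\subsection{A solution which is not smooth}
Identify $\R^n$ with $\{x\in\R^{n+1}:\sum x_i=0\}$. Let $p_i$ be the unit vector in the direction of the projection of $e_i$, and let
\[
\Omega=\bigcup_{i=1}^{n+1}B_\delta(p_i).
\]
By uniqueness, $u$ is invariant under permutations of the coordinates. We show that, for small $\delta$, it is not smooth near the origin. Let $\cC(\gamma)$ be the union of the open round cones of half-angle $\gamma$ about the rays $\R_+p_i$.

\emph{Step 1: $\widehat\Omega=\ov\Omega$ for small $\delta$.} By (G3), the function $\chi=\sum_i|x-p_i|^\alpha$ is $k$-convex. Since $\alpha<1$, there is a small $r>0$ such that $\chi>\chi(p_1)$ on all the spheres $\p B_r(p_i)$. For small $\delta$ these spheres therefore miss $\widehat\Omega$, so $u>0$ on them. Compare $u$ with a small constant outside the spheres, and with $\tau(|x-p_i|-\delta)$ inside them. This gives $u>0$ outside $\ov\Omega$. In particular, $u$ is $C^1$ there.

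\emph{Step 2: monotonicity under rotations.} For distinct $i,j,l$, the vector field
\[
X_{ijl}=(x_j-x_l)\p_i+(x_l-x_i)\p_j+(x_i-x_j)\p_l
\]
generates the rotations of a $2$-plane. We claim that $u$ is nonincreasing along $X_{ijl}$ in the sector $x_i\ge x_j\ge x_l$.

Let $\theta$ be the polar angle in this plane, measured from the projection of $p_i$. The sector is $0\le\theta\le\pi/3$, and $X_{ijl}$ decreases $\theta$. The function $u$ is even and $2\pi/3$-periodic in $\theta$. With the other cylindrical coordinates fixed, let $\tilde u$ be the maximum of $u$ over the angles in $[0,\dist(\theta,\frac{2\pi}3\mathbb Z)]$. Then $\tilde u\ge u$, $\tilde u=0$ on $\ov\Omega$, and $\tilde u/u\to1$ at infinity.

At each point, $\tilde u$ is touched from below by a rotation of $u$. Indeed, if $\theta_0\in[0,\pi/3]$ and the maximum is attained at an angle $\theta'<\theta_0$, use the rotation by $\theta'-\theta_0$; otherwise use $u$ itself. So $\tilde u$ is $k$-convex, and comparison gives $\tilde u=u$. This proves the claim.

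\emph{Step 3: separation.} We claim that for every small $\gamma_2$, and every sufficiently small $\gamma_1<\gamma_2$,
\begin{equation}\label{sep}
u(x)\le u(y)\qquad\text{if }|x|=|y|,\ \ x\in\ov{\cC(\gamma_1)},\ \ y\notin\cC(\gamma_2).
\end{equation}
We write the proof on the unit sphere; it is the same on every sphere. Among the minimum points of $u$ on the sphere outside $\cC(\gamma_2)$, choose one, $y$, with the largest $y_1$. It lies on $\p\cC(\gamma_2)$, because otherwise some $X_{1jl}$ would increase $y_1$ without increasing $u$. By symmetry and continuity, it is thus enough to treat $x$ and $y$ in the chamber $\{z_1>\dots>z_{n+1}\}$, with
\[
y=\cos\gamma_2\,p_1+\sin\gamma_2\,y',\qquad y'\perp p_1,\qquad|y'|=1 .
\]
Put $\sigma_l(z)=\sum_{i\ge l}z_i$ for $3\le l\le n+1$. The entries $y'_2>\dots>y'_{n+1}$ have sum zero, so $\sigma_l(y')\le-c(n)<0$. The great circle arc $z(t)$, $0\le t\le1$, from $y$ to $x$ stays in the chamber. Its velocity is $\dot z=-\gamma_2y'+O(\gamma_1+\gamma_2^2)$. Hence $\sigma_l(\dot z)>0$ for all $l\ge3$.

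At a point of the arc where $u>0$, let $u_i$ be the partial derivatives of a $C^1$ extension of $u$ to $\R^{n+1}$. The inequalities $X_{ijl}u\le0$ say that the points $(z_i,u_i)$ lie on the graph of a concave function. Subtract an affine function of $z_i$ to get numbers $\hat u_i$ with $\hat u_1=\hat u_2=0$. By concavity, $\hat u_2\ge\hat u_3\ge\dots\ge\hat u_{n+1}$. Since $\sum\dot z_i=\sum z_i\dot z_i=0$,
\[
\frac{d}{dt}u(z(t))=\sum_i\hat u_i\dot z_i=\sum_{l\ge3}(\hat u_l-\hat u_{l-1})\,\sigma_l(\dot z)\le0 .
\]
As $u\ge0$, it follows that $u$ is nonincreasing along the whole arc. This proves \eqref{sep}.

\emph{Step 4: a homogeneous barrier.} We claim that, for small $\gamma_2$, there is a continuous function $\psi$, homogeneous of some degree $N>0$, with the following properties. It is $k$-convex outside $\ov{\cC(\gamma_2)}$, it is positive somewhere outside $\ov{\cC(\gamma_2)}$, and for some $0<b\le1$,
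\begin{equation}\label{psi}
\psi\le|x|^N,\qquad \psi=-b|x|^N\ \text{ on }\p\cC(\gamma_2).
\end{equation}

Let $d$ be the distance to the axis $\R p_i$. Consider a hypersurface of revolution about this axis whose outer normal has $d$-component $\nu(d)$. Its curvatures are $\nu/d$, taken $n-2$ times, and $\nu'(d)$. Fix a small $d_1$ and let $d_0=d_1^{n+1}$. Near each $p_i$, replace the cap $\{d\le d_1\}$ of the unit sphere by the piece with
\[
\nu=d_1(d_1/d)^{1/n},\qquad d_0\le d\le d_1,
\]
followed by the half-cylinder $\{d=d_0\}$. Since $\nu(d_1)=d_1$ and $\nu(d_0)=1$, the result is a $C^{1,1}$ hypersurface. It is strictly starshaped and encloses the unit ball. By (G3), each of its smooth pieces is strictly $(n-2)$-convex.

Let $g\le|x|$ be its gauge function. Then $g=d/d_0$ in $\cC(\gamma)$ for some $\gamma>0$. By (G2), we can fix $N$ so large that, on the unit sphere outside $\cC(\gamma)$, $D^2(g^N)$ lies almost everywhere in a compact subset of $\Gamma_{n-1}$. In $\cC(\gamma)$ we have
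\[
D^2(g^N)\ge Nd_0^{-N}d^{N-2}\diag(1,\dots,1,0).
\]
Put $b=(\sin\gamma_2/d_0)^N$ and $\psi=g^N-2b|x|^N$. In $\cC(\gamma)\setminus\cC(\gamma_2)$ we have $b|x|^{N-2}\le d_0^{-N}d^{N-2}\sin^2\gamma_2$. So for small $\gamma_2$, $D^2\psi\in\Gamma_{n-1}$ almost everywhere outside $\cC(\gamma_2)$. This proves the claim.

We now fix $\gamma_2$. Then we fix $\delta$ with $\ov\Omega\subset\cC(\gamma_2)$, and finally $\gamma_1$ with $\ov{\cC(\gamma_1)}\cap\p B_1\subset\Omega$.

\emph{Step 5: $w=u-u(0)$ does not vanish to infinite order at $0$.} Suppose that $w=O(|x|^m)$ for every $m$. Put
\[
e(r)=\max\{w(x):\ |x|=r,\ x\in\ov{\cC(\gamma_1)}\},\qquad E=\max\{be,-e\}.
\]
Then $E(1)=u(0)>0$. For $m\ge N$, let $r_m\in(0,1]$ maximize $E(r)/r^m$, and put $w_m(x)=w(r_mx)/E(r_m)$. By \eqref{sep}, in $\ov B_1$ we have
\[
w_m\le|x|^m/b\ \text{ in }\ov{\cC(\gamma_1)},\qquad w_m\ge-|x|^m\ \text{ outside }\cC(\gamma_2).
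\]

Suppose that $e(r_m)>0$. Then $w_m\ge1/b$ on $\p B_1\setminus\cC(\gamma_2)$. By \eqref{psi} and comparison, $w_m\ge\psi/b$ in $B_1\setminus\cC(\gamma_2)$. This contradicts the vanishing to infinite order.

So $e(r_m)<0$ for all $m\ge N$, and $w_m\le-1$ on $\p B_1\cap\ov{\cC(\gamma_1)}$. Each $w_m$ is subharmonic. By dominated convergence, $\limsup w_m\le-\omega$ locally uniformly in $B_1\cap\cC(\gamma_1)$, where $\omega>0$ is the harmonic measure of the spherical caps.

Let $Y$ be the zonal harmonic polynomial of degree $l$ about $p_1$, with $Y(p_1)=1$ and $|Y|\le|x|^l$. For large $l$ there is a round cone $\cC'$ about $p_1$, of half-angle less than $\gamma_1$, such that $Y=-b'|x|^l$ on $\p\cC'$ with $b'>0$. There is $c>0$ such that, for large $m$, $w_m\le-c\le-cY$ on $\ov{\cC'}\cap\p B_{1/2}$. For large $m$ we also have $w_m\le|x|^m/b\le-cY$ on $\p\cC'\cap B_{1/2}$. The maximum principle gives $w_m(sp_1)\le-cs^l$ for $s\le1/2$. This is again a contradiction.

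\emph{Step 6: there is no leading Taylor polynomial.} Suppose that $u$ is $C^\infty$ near $0$. By Step 5, the Taylor series of $w$ has a first nonzero homogeneous term $P$, of degree $m$. As a limit of rescalings of $w$, it satisfies $D^2P\in\p\Gamma_k$ and \eqref{sep}. By symmetry, $m\ge2$.

If $m$ is odd, then $D^2P\in\ov\Gamma_k\cap(-\ov\Gamma_k)$. This set is $\{0\}$, because $|A|\le\operatorname{tr}A$ on $\ov\Gamma_2$. So $P=0$, which is false.

If $m$ is even, let $x,x'$ be unit vectors close to $p_1$. Then $-x'\notin\cC(\gamma_2)$, so \eqref{sep} gives $P(x)\le P(-x')=P(x')$. Thus $P$ is constant on an open subset of the sphere, and $P=c|x|^m$ with $c\ne0$. Its Hessian is definite away from $0$, so it does not lie in $\p\Gamma_k$.

This contradiction proves Theorem \ref{thm4}(iii). \qed

\end{document}
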